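\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}

\title[Height two ideals of quadrics]{A short proof of the projective dimension bound for height two ideals of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Huneke, Mantero, McCullough and Seceleanu that $\pd(R/I)\leq 2n-2$ when $I$ is a height two ideal generated by $n$ quadrics in a polynomial ring $R$. The proof rests on a sharp bound for modules with two generators and linear relations.
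\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the length of the free resolution of an ideal generated by quadrics, that is, by forms of degree two. Much of the work on it goes back to a question of Stillman.

\begin{qst}[Stillman \cite{PS}]
Fix the number and the degrees of a collection of forms in a polynomial ring over a field. Does the projective dimension of the ideal they generate stay bounded as the number of variables grows?
\end{qst}

Ananyan and Hochster showed that it does, first for quadrics \cite{AH1} and then in all degrees \cite{AH2}. Their bound for $n$ quadrics in \cite{AH3} is exponential in $n$. Much better bounds are known for four quadrics \cite{HMMS2} and, by recent work of Greif, Mantero and McCullough \cite{GMM}, for ideals of quadrics of height three. In height two the optimal bound was found by Huneke, Mantero, McCullough and Seceleanu.

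\begin{thm*}[{\cite[Theorem 3.5 and Example 3.6]{HMMS}}]
Let $R$ be a polynomial ring over a field. If $n$ quadrics generate an ideal $I\subset R$ of height two, then $\pd(R/I)\leq 2n-2$. For every $n\geq 2$ there is an example in which equality holds.
\end{thm*}

The proof in \cite{HMMS} is the only one we know of, and both \cite{HMMS2} and \cite{GMM} rely on it. It first sorts the minimal primes of $I$ using multiplicities and the Del Pezzo--Bertini classification. Most of the work concerns ideals contained in a prime generated by two linear forms. Such an ideal is encoded by a $2\times(n+1)$ matrix, which is brought to one of five canonical forms. These are handled with Eisenbud's theorem on $1$-generic matrices, Huneke's theorem on residual intersections, Boocher's resolutions of sparse determinantal ideals, and a series of colon computations.

The proof given here needs none of these tools and no canonical forms. We keep the matrix of \cite{HMMS}, but study its cokernel instead of its minors. Two short lemmas show that \emph{every} $2\times m$ matrix $M$ of linear forms satisfies
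\[
\pd(\coker M)\leq\max\{m,\,2m-4\},
\]
and the difficult case of the theorem follows on taking $m=n+1$. Apart from textbook facts, recalled in Section 2, the argument is self-contained, and it works in every characteristic.

Several ingredients come from earlier work. Besides the matrix, we take from \cite{HMMS} the plan of arguing with a minimal prime, the device of counting variables, and the easy Proposition \ref{xq}. The extremal example is McCullough's \cite{McC}. Proposition \ref{nondeg} is classical, as are the two ideas in our direct proof of it: projecting a variety from one of its points (see \cite{EH}), and extracting a matrix from a linear syzygy (see \cite{SS}). Ideals of minors of $2\times m$ matrices of linear forms have been studied through the Kronecker--Weierstrass normal form, for instance in \cite{CJ,NTV}. In the language of \cite{NTV}, our two lemmas treat matrices without and with a nilpotent block, although we do not use that theory.

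Section 2 contains the background. In Section 3 we treat the easy cases and deduce the theorem from the remaining one. Section 4 proves the two lemmas, Section 5 uses them to settle the remaining case, and Section 6 discusses larger heights.

\section{Background}

\subsection{Preliminaries}

Throughout, $R$ is a standard graded polynomial ring in $d$ variables over a field $K$, and $\m$ is its homogeneous maximal ideal. Extending the field changes neither heights nor projective dimensions, so \emph{we assume that $K$ is algebraically closed}. A linear form is allowed to be zero. Linear independence is always meant over $K$.

Let $N$ be a nonzero finitely generated graded $R$-module. Its \emph{socle} is $0:_N\m$. If the socle is zero, then $\m$ is not associated to $N$. Since $K$ is infinite, some linear form is then regular on $N$. The Auslander--Buchsbaum formula $\pd N=d-\depth N$ (see \cite[Chapter 19]{Eis}) has the following standard consequences.

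\begin{rmk}\label{change}
Let $u$ be a nonzero linear form.
\begin{enumerate}
\item If $u$ is regular on $N$, then $\pd_R N=\pd_{R/(u)}(N/uN)$.
\item If $uN=0$, then $\pd_R N=\pd_{R/(u)}N+1$.
\end{enumerate}
\end{rmk}

\begin{rmk}\label{hilbert}
If the entries of a matrix $M$ of linear forms span a vector space of dimension $s$, then $\pd(\coker M)\leq s$. Indeed, $\coker M$ is extended from a polynomial subring in $s$ variables, over which $R$ is free.
\end{rmk}

\subsection{Koszul relations and ideals of minors}

A square matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. The next remark expresses the exactness of the Koszul complex of a regular sequence \cite[Corollary 17.5]{Eis}.

\begin{rmk}\label{koszul}
Let $b=(b_1,\ldots,b_m)^T$ be a vector of linearly independent linear forms. If $\rho\in R^m$ satisfies $b^T\rho=0$, then $\rho=Ab$ for an alternating matrix $A$ over $R$.
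\end{rmk}

We also use the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} in the following form: if the $2\times 2$ minors of a $2\times 3$ matrix over $R$ generate an ideal $I$ of height two, then $\pd(R/I)=2$.

\section{Main results}

\subsection{The method of proof}\label{method}

Let $I$ be an ideal of height two generated by quadrics, and let $\p$ be a minimal prime of $I$ of height two. Then $\p$ is homogeneous. If $\p$ contains a nonzero linear form $x$, then $\p/(x)$ is a height one prime of the polynomial ring $R/(x)$, so it is generated by one form. That form has degree at most two, because $I\not\subseteq(x)$. Hence one of the following holds:
\begin{enumerate}
\item[(a)] $\p$ contains no nonzero linear form;
\item[(b)] $\p=(x,q)$, where $x$ is a linear form and $q$ is a quadric;
\item[(c)] $\p=(x,y)$, where $x$ and $y$ are linear forms.
\end{enumerate}
In case (a) we show that $R/I$ is Cohen--Macaulay. In cases (b) and (c) the prime $\p$ is a complete intersection, so the exact sequence $0\to\p/I\to R/I\to R/\p\to 0$ gives
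\begin{equation}\label{ses}
\pd(R/I)\leq\max\{2,\,\pd(\p/I)\}.
\end{equation}
It then suffices to bound $\pd(\p/I)$. We treat (a) and (b) now, and (c) in Section 5.

\subsection{Minimal primes that are not linear}

\begin{prop}\label{nondeg}
Let $I$ be a height two ideal generated by $n\geq 3$ linearly independent quadrics $q_1,\ldots,q_n$. Suppose that $I$ lies in a height two prime $\p$ containing no nonzero linear form. Then $n=3$ and $\pd(R/I)=2$.
\end{prop}

\begin{proof}
Every nonzero quadric in $\p$ is irreducible. In particular $q_1$ is not a square, so it has a nonzero partial derivative, even in characteristic two. This derivative is a linear form, so it does not vanish identically on the variety $X=V(\p)\subset K^d$. As smooth points are dense in $X$, there is a smooth point $P\neq 0$ of $X$ at which the differential of $q_1$ is nonzero.

Choose coordinates so that $R=S[z]$, where $z(P)=1$ and the variables of $S$ vanish at $P$. Then $q_i=z\ell_i+r_i$ with $\ell_i,r_i\in S$, and the linear form $\ell_i$ is the differential of $q_i$ at $P$. The $\ell_i$ vanish on the tangent space of $X$ at $P$, which has codimension two. After changing the generators, we may therefore assume that $\ell_1\neq 0$ and $\ell_3=\cdots=\ell_n=0$.

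The prime ideal $(\p\cap S)R\subseteq\p$ does not contain $q_1$, since $\ell_1\notin\p$. So it has height at most one. It contains the irreducible element $q_3$, and hence equals $(q_3)$. It also contains $q_3,\ldots,q_n$ and $\ell_1q_2-\ell_2q_1=\ell_1r_2-\ell_2r_1$. Thus $n=3$, and there is a relation
\[
w_1q_1+w_2q_2+w_3q_3=0
\]
whose coefficients $w_i$ are linear forms, not all zero.

The $w_i$ are linearly independent. Otherwise a change of generators would give a nontrivial relation with linear coefficients between two non-proportional irreducible quadrics, contrary to unique factorization. By Remark \ref{koszul}, we have $(q_1,q_2,q_3)^T=A(w_1,w_2,w_3)^T$ for an alternating matrix $A$. This says that, up to sign, the $q_i$ are the $2\times 2$ minors of
\[
\begin{pmatrix} w_1&w_2&w_3\\ A_{23}&A_{31}&A_{12}\end{pmatrix}.
\]
The Hilbert--Burch theorem gives $\pd(R/I)=2$.
\end{proof}

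The next statement is \cite[Proposition 3.4]{HMMS}, with essentially the same proof.

\begin{prop}\label{xq}
Let $I$ be a height two ideal generated by $n$ quadrics. Suppose that $I$ lies in a height two prime $\p=(x,q)$, where $x$ is a linear form and $q$ is a quadric. Then $\pd(R/I)\leq n$.
\end{prop}

\begin{proof}
Some generator of $I$ is not divisible by $x$, and we may take it to be $q$. Subtracting multiples of $q$ from the others gives $I=(q,x\ell_2,\ldots,x\ell_n)$ with linear forms $\ell_i$. Since $x$ does not divide $q$,
\[
\p/I\cong R/(I:x)=R/(q,\ell_2,\ldots,\ell_n).
\]
In the polynomial ring $R/(\ell_2,\ldots,\ell_n)$, the image of $q$ is either zero or regular. Hence $\pd(\p/I)\leq n$, and \eqref{ses} applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
If $n$ quadrics generate an ideal $I\subset R$ of height two, then $\pd(R/I)\leq 2n-2$.
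\end{thm}

\begin{proof}
The bound increases with $n$, so we may assume that the generators are linearly independent. The height forces $n\geq 2$. If $n=2$, then $I$ is a complete intersection and $\pd(R/I)=2$. Let $n\geq 3$. In cases (a), (b) and (c) of Section \ref{method}, we obtain the bounds $2$, $n$ and $2n-2$ from Proposition \ref{nondeg}, Proposition \ref{xq} and Corollary \ref{linear}, respectively.
\end{proof}

The following example from \cite{McC}, also used in \cite{HMMS}, attains the bound over any field.

\begin{eg}\label{tight}
For $n\geq 2$, let $R=K[x,y,a_1,b_1,\ldots,a_{n-2},b_{n-2}]$ and
\[
I=(x^2,\ y^2,\ a_1x+b_1y,\ \ldots,\ a_{n-2}x+b_{n-2}y).
\]
Then $I$ has height two and $\pd(R/I)=2n-2$.
\end{eg}

\begin{proof}
The radical of $I$ is $(x,y)$. The monomial $xy$ occurs in no generator, so $xy\notin I$. On the other hand, $I$ contains $x^2y$, $xy^2$, the elements $a_ixy=y(a_ix+b_iy)-b_iy^2$, and likewise the $b_ixy$. Thus $R/I$ has nonzero socle, and $\pd(R/I)=\dim R=2n-2$.
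\end{proof}

\section{Matrices of linear forms with two rows}

In this section
\[
M=\begin{pmatrix} a_1&\cdots&a_m\\ b_1&\cdots&b_m\end{pmatrix}
\]
is an arbitrary matrix of linear forms of $R$, and $N=\coker(M\colon R^m\to R^2)$. A \emph{generalized row} of $M$ is a row $\varphi M$, where $\varphi$ is a nonzero row vector with entries in $K$. We call a generalized row \emph{independent} if its $m$ entries are linearly independent.

If there is an independent generalized row, the first lemma will let us remove a variable.

\begin{lem}\label{socle}
If $M$ has an independent generalized row and $d>m$, then the socle of $N$ is zero.
\end{lem}

\begin{proof}
After a row operation we may assume that the entries of $b=(b_1,\ldots,b_m)^T$ are linearly independent. Let $t$ be a new variable, and set
\[
c_i=a_i+tb_i,\qquad c=(c_1,\ldots,c_m)^T,\qquad J=(c_1,\ldots,c_m)\subset R[t].
\]
Let $(f,g)^T\in R^2$ represent an element of the socle of $N$. The $R$-linear map $R^2\to R[t]$ given by the row $(1\ \ t)$ sends the columns of $M$ to the $c_i$. Therefore $\m\,(f+tg)\subseteq J$.

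We first show that $f+tg\in J$. The variables of $R$ span a free $K[t]$-module of rank $d$, which contains the $c_i$. Since $K[t]$ is a principal ideal domain, this module has a basis $z_1,\ldots,z_d$ such that all the $c_i$ lie in the $K[t]$-span of $z_1,\ldots,z_m$. Then $R[t]=K[t][z_1,\ldots,z_d]$, and the variable $z_d$ does not occur in the generators of $J$. So $z_d$ is regular on $R[t]/J$. But $z_d\in\m R[t]$, whence $z_d(f+tg)\in J$. Thus $f+tg\in J$.

Now write $f+tg=c^Tr$, where $r\in R[t]^m$ has the least possible degree $e$ in $t$. The usual argument for lifting Koszul relations shows that $r\in R^m$. Indeed, suppose that $e\geq 1$, and let $\rho\in R^m$ be the coefficient of $t^e$ in $r$. Comparing coefficients of $t^{e+1}$ gives $b^T\rho=0$. By Remark \ref{koszul}, $\rho=Ab$ for an alternating matrix $A$ over $R$. Since $c^TAc=0$, we may replace $r$ by $r-t^{e-1}Ac$. This has degree less than $e$, a contradiction.

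So $r\in R^m$. Comparing coefficients of $1$ and $t$ in $f+tg=c^Tr$ now gives $(f,g)^T=Mr$, which is zero in $N$.
\end{proof}

If there is no independent generalized row, then either a linear form annihilates $N$ or $M$ involves few variables.

\begin{lem}\label{count}
Suppose that the columns of $M$ are linearly independent, that $M$ has no independent generalized row, and that no nonzero linear form annihilates $N$. Then the entries of $M$ span a vector space of dimension at most $2m-4$.
\end{lem}

\begin{proof}
Let $U$ be the $m$-dimensional $K$-span of the columns. The entries of any basis of $U$ span the same space as the entries of $M$.

Choose pairwise non-proportional column vectors $v_1,\ldots,v_4\in K^2$, and nonzero row vectors $\varphi_i$ with $\varphi_iv_i=0$. Thus $\varphi_iv_j\neq 0$ for $j\neq i$. The entries of $\varphi_iM$ are dependent while the columns of $M$ are not, so $\varphi_i$ kills a nonzero element of $U$. This element has the form $u_iv_i$ for a nonzero linear form $u_i$.

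If $u_1$ and $u_2$ were proportional, then $U$ would contain $u_1v_1$ and $u_1v_2$, and $u_1$ would annihilate $N$. So $u_1,u_2$ are independent. Moreover, for $k=3,4$:
\begin{equation}\label{step}
\text{if $u_1,\ldots,u_{k-1}$ are independent, then so are $u_1v_1,\ldots,u_kv_k$.}
\end{equation}
To see this, apply $\varphi_k$ to a linear relation among $u_1v_1,\ldots,u_kv_k$. The first $k-1$ coefficients must vanish, and then so does the last.

If $u_3$ lies in the span of $u_1,u_2$, use \eqref{step} to extend $u_1v_1,u_2v_2,u_3v_3$ to a basis of $U$. The entries of this basis span a space of dimension at most $2+2(m-3)=2m-4$. Otherwise, use \eqref{step} to extend $u_1v_1,\ldots,u_4v_4$ to a basis of $U$. The dimension is then at most $4+2(m-4)=2m-4$.
\end{proof}

\section{Bounding the projective dimension in the case of a linear prime}

\begin{thm}\label{module}
If $M$ is a $2\times m$ matrix of linear forms of $R$, then
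\[
\pd(\coker M)\leq B(m):=\max\{m,\,2m-4\}.
\]
\end{thm}

\begin{proof}
Set $N=\coker M$. We use induction on $d$, for all $m\geq 0$ at once. As $B$ is strictly increasing, we may assume that the columns of $M$ are linearly independent. If $d\leq m$, and in particular if $d=0$, then $\pd N\leq d\leq B(m)$. So let $d>m$.

If $M$ has an independent generalized row, then by Lemma \ref{socle} some linear form $u$ is regular on $N$. The module $N/uN$ is presented over $R/(u)$ by the image of $M$. Remark \ref{change}(1) and induction give $\pd N\leq B(m)$.

If a nonzero linear form $u$ annihilates $N$, then $(u,0)^T$ and $(0,u)^T$ lie in the image of $M$. For degree reasons they lie in the $K$-span of the columns, so we may take them to be two of the columns. The other $m-2$ columns present $N$ over $R/(u)$. Remark \ref{change}(2) and induction give $\pd N\leq B(m-2)+1\leq B(m)$.

In the remaining case, Lemma \ref{count} and Remark \ref{hilbert} give $\pd N\leq 2m-4$.
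\end{proof}

This settles case (c) and completes the proof of Theorem \ref{main}.

\begin{cor}\label{linear}
Let $I$ be generated by $n\geq 3$ quadrics and contained in $\p=(x,y)$, where $x,y$ are independent linear forms. Then $\pd(R/I)\leq 2n-2$.
\end{cor}

\begin{proof}
Write the generators of $I$ as $a_ix+b_iy$ with linear forms $a_i,b_i$. The relations on $x,y$ are generated by $(y,-x)^T$, so
\[
\p/I\cong\coker\begin{pmatrix} y&a_1&\cdots&a_n\\ -x&b_1&\cdots&b_n\end{pmatrix}.
\]
Theorem \ref{module} gives $\pd(\p/I)\leq\max\{n+1,2n-2\}=2n-2$. Now apply \eqref{ses}.
\end{proof}

\begin{rmk}
Theorem \ref{module} is sharp for every $m$. The value $m$ is attained by a matrix with one row of distinct variables and one zero row. For $m\geq 4$, inequality \eqref{ses} shows that $2m-4$ is attained by $(x,y)/I$, where $I$ is the ideal of Example \ref{tight} with $n=m-1$.
\end{rmk}

\section{Final questions}

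It is asked in \cite[Question 6.2]{HMMS} whether $\pd(R/I)\leq h(n-h+1)$ for every ideal $I$ of height $h$ generated by $n$ quadrics. For $h=3$ this would be $3n-6$, while the bound obtained in \cite{GMM} is $\max\{3n+1,4n-10\}$. If $I$ lies in a prime $\p$ generated by $h$ independent linear forms, then $\p/I$ has $h$ generators and $n+\binom{h}{2}$ linear relations. This suggests looking for an analogue of Theorem \ref{module}.

\begin{qst}
For $h\geq 3$, what is the largest projective dimension of the cokernel of an $h\times m$ matrix of linear forms? What is it when the columns include the Koszul relations on $h$ independent linear forms?
\end{qst}

The proof of Lemma \ref{socle} does not carry over as it stands. With $h$ rows, the principal ideal domain $K[t]$ is replaced by a polynomial ring in $h-1$ variables.

\end{document}
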